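# Thermal Crossover of the Density Matrix at General Coupling in a One-Dimensional Jastrow Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Jastrow wave function with exponent $\lambda$ and deformation parameter $\gamma$ whose density matrix was found by Chen and Muttalib at $\lambda=1$. For bosons we determine the density matrix for every $\lambda$, at all distances, with explicit bounds on the error. When the theta-function term of the potential is dropped, or when $\lambda$ is even, the correlation length is exactly $4/\lambda$ in the unfolded coordinate, for every $\gamma$. As $\gamma\to0$ we obtain the exact crossover function, for bosons at all $\lambda>0$ and for fermions at all odd $\lambda$. It is that of a Luttinger liquid at finite temperature, with an interaction-induced phase shift in the fermionic case.

---

Wave functions of the Jastrow form [1]

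$$
\Psi(u_1,\dots,u_N)\propto\prod_{a<b}|u_a-u_b|^{\lambda}\prod_{a}e^{-V(u_a)} \tag{1}
$$

include the ground state of the $1/r^2$ model, for which $V$ is harmonic [2]. Chen and Muttalib [3], using the random matrix model of [4], considered the deformation

$$
w(u)\equiv e^{-2V(u)}=\frac{e^{-x^2/\gamma}}{\Theta(x)},\qquad u=\sinh x,\qquad \Theta(x)=\vartheta_4\!\left(\tfrac{\pi x}{\gamma};e^{-\pi^2/\gamma}\right), \tag{2}
$$

written here in dimensionless form. They obtained the fermionic density matrix at $\lambda=1$ and interpreted $\gamma$ as a temperature. At $\lambda=1$, however, the $1/r^2$ interaction is absent and the state is a Slater determinant.

Later work found correlations between $u$ and $-u$ [5], and proposed a thermal Luttinger liquid as the effective theory [6]. That proposal was checked against the case $\lambda=1$, and a microscopic derivation was left open. Conformal field theory likewise predicts the density matrices of inhomogeneous gases [7]. For the uniform gas the exponents and amplitudes have long been studied [8], and the bosonic power law was recently proved for all $\lambda$ [9]. These results do not cover (2), which is not a perturbation of the uniform gas. We know of no derivation of its density matrix for $\lambda\ne1$, and we give one here.

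Let $\rho_B$ be the one-particle density matrix of (1), with trace $N$, and let $\rho_F$ be that of its antisymmetric version. Clearly $|\rho_F|\le\rho_B$. We also allow $\Theta\equiv1$, the form used in [3] at small $\gamma$. Put $v=\sinh y$, $\beta=2\lambda$, $\langle s\rangle=\sqrt{1+s^2}$, and

$$
n=\frac1{\beta\gamma},\qquad D(s)=\frac n{\langle s\rangle},\qquad r=\sqrt{D(u)D(v)}\,|u-v|,\qquad L=\log(2+n). \tag{3}
$$

Fix any $\gamma_0$ and let $\gamma\le\gamma_0$. Constants $C,c>0$ depend only on $\lambda$ and $\gamma_0$. The number $\varepsilon=\max|\Theta'/\Theta|$ is $O(\gamma^{-1}e^{-\pi^2/\gamma})$. As in [3], $N$ is taken large first: all statements hold once $N$ exceeds a threshold depending on $\lambda$, $\gamma$ and a bound for $|u|,|v|$.

Our first result is that, for all $\lambda>0$ and all $u,v$,

$$
\left|\log\frac{\rho_B(u,v)}{\sqrt{D(u)D(v)}\,(1+r)^{-\lambda/2}}\right|\le C\Delta,\qquad
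\Delta=\min\Big\{1+\gamma L^2|x-y|,\ \ L^2+\varepsilon\big||x|-|y|\big|\Big\}. \tag{4}
$$

Our second result concerns the crossover. Let $\gamma\to0$ and $r\to\infty$, with $u>v$ in a fixed bounded set. Then

$$
\frac{\rho_B(u,v)}{\sqrt{D(u)D(v)}}=\frac{A^B_\lambda+o(1)}{r^{\lambda/2}}\qquad(\lambda>0), \tag{5}
$$

$$
\frac{\rho_F(u,v)}{\sqrt{D(u)D(v)}}=\frac{A^F_\lambda\sin\Phi+o(1)}{r^{(\lambda+1/\lambda)/2}}\qquad(\lambda=3,5,7,\dots), \tag{6}
$$

where

$$
\Phi=\pi n(x-y)+\frac{\lambda-1}{2\lambda}(\arctan u-\arctan v).
$$

The positive constants $A^B_\lambda,A^F_\lambda$ are the amplitudes of the uniform gas. In particular,

$$
A^B_\lambda=\frac{\Gamma(1+\lambda)}{(2\pi)^{\lambda/2}\lambda^\lambda}\lim_{J\to\infty}J^{-\lambda/2}\prod_{j=0}^{J-1}\frac{\Gamma(1+j\lambda)^2\,\Gamma(1+j\lambda+\lambda)^2}{\Gamma(1+j\lambda+\lambda/2)^4}. \tag{7}
$$

At $\lambda=1$, with $A_1^F=1/\pi$, Eq. (6) is the small-$\gamma$ formula of [3].

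The proof begins with a fluctuation bound. A Ward identity then gives (4), a local limit gives (5), and a differential equation gives (6).

We first rewrite the problem as a Coulomb gas in the background $\nu=D(s)ds$. The function $\mathcal B(\sinh\zeta)=n\zeta(\zeta-i\pi)$ is analytic in the upper half plane, with imaginary part $-\pi nx$ on the axis. Its real part, extended by reflection, is therefore $B(z)=\int\log|1-z/s|\,\nu(ds)$, and $\beta B(u)=x^2/\gamma$. For $M=N-1$ or $M=N$ particles put $P(z)=\prod(z-u_a)$, $\mu=\sum\delta_{u_a}$, $\phi=\mu-\nu$, and

$$
h+i\tilde h=\log P-\mathcal B,\qquad F(z)=\int\frac{\phi(ds)}{z-s}.
$$

An external charge is a signed measure $\alpha\ge-\nu$ with total variation at most $10$ and a finite logarithmic moment. Its potential is $A(z)=\int\log|z-s|\,\alpha(ds)$. Define

$$
Z[\alpha]=\int e^{\beta\int h\,d\alpha}\prod_{a<b}|u_a-u_b|^\beta\prod_a w(u_a)\,du_a ,
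$$

and let $\mathbb E_\alpha$ be the corresponding average. With $M=N-1$,

$$
\rho_B(u,v)\propto[\Theta(x)\Theta(y)]^{-1/2}\,Z[\tfrac12\delta_u+\tfrac12\delta_v]. \tag{8}
$$

Let $\ell(s)=c_0/D(s)$, with the constant $c_0$ so small that $\ell\le\langle s\rangle/10$, and put $\hat s=s+i\ell(s)$. Let $\Pi_z$ be the Poisson kernel of $z$. For $z=s_0+i\eta$ with $\ell(s_0)/2\le\eta\le\langle s_0\rangle$, put

$$
m=\eta D(s_0),\qquad K(z)=\int|h(s)-h(z)|\,\Pi_z(s)\,ds .
$$

Since $h$ is the Poisson integral of its boundary values, $K$ controls $F$ through

$$
F(\zeta)=\frac1{\pi i}\int\frac{h(s)-h(z)}{(s-\zeta)^2}\,ds\qquad(\operatorname{Im}\zeta>0). \tag{9}
$$

The fluctuation bound is that, uniformly in $z$ and $\alpha$,

$$
\big(\mathbb E_\alpha K(z)^j\big)^{1/j}\le C_j\log(2+m)\qquad(j\ge1). \tag{10}
$$

We prove (10) by Lagrange interpolation, a tool introduced for planar gases by Ameur and developed by Ameur and Romero [10]. We use the weight

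$$
W(s)=\frac{\eta^2}{|s-z|^2}\,\frac{1+s^2}{16\langle s_0\rangle^2+s^2}\le1 .
$$

It satisfies $\int W ds\le\pi\eta$, $\int Wd\nu\le m$ and $\int\Pi_z\log(1/W)\le C$. Its four residues are $O(\eta)$, so partial fractions and (9) give

$$
N_W\equiv\sum_aW(u_a)\le m+CK(z). \tag{11}
$$

We also use the following form of the sub-mean value inequality. If $f$ is the potential of a measure $\ge-2\nu$, then

$$
f(s)\le C+\text{mean of $f$ over the disc }|\zeta-s|<\ell(s). \tag{12}
$$

For each $k$ there is a polynomial $p$ of degree less than $M$ such that $e=\log|p|-B$ obeys

$$
e(s)-e(z)\le k\log W(s)+C_k\log(2+m)\qquad(s\in\mathbb R). \tag{13}
$$

To construct it, take the zeros $\pm\sinh((i-\frac12)/n)$, $1\le i\le J=\lfloor(M-1)/2\rfloor$. Remove the $2j$ zeros $s_i$ nearest to $s_0$ in the coordinate $x$, and add a zero of order $j$ at $-i$. Up to a constant,

$$
e=e_1-\sum_i\log|\cdot-s_i|+j\log|\cdot+i|-B_* .
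$$

Here $B_*$ is the part of $B$ due to $|s|>s_*=\sinh(J/n)$, and $e_1$ is the potential of a measure whose distribution function is bounded by $1/2$. There are four estimates.

* We have $|\nabla e_1(\zeta)|\le\pi/(2|\operatorname{Im}\zeta|)$. Hence $e_1(\hat s)-e_1(z)$ is at most $\pi/2$ times the hyperbolic distance from $z$ to $\hat s$, and this distance is at most $\log(Cm/W(s))$.
* By (12) and the gradient bound, passing from $\hat s$ to $s$ raises the sum of the first two terms of $e$ by at most $C_j$.
* We have $|z-s_i|\le C_j\eta$ and $|s-z|\le C_j(1+m)|\hat s-s_i|$. Also $\langle s\rangle\eta^2/(\langle s_0\rangle|s-z|^2)\le CW^{1/2}$. So the altered zeros contribute at most $\frac j2\log W+C_j\log(2+m)$.
* We have $-B_*(s)\le Cn\min(1,s^2/s_*^2)$. For large $N$ this gives $B_*(z)-B_*(s)\le C+\log(1/W(s))$.

Taking $j\ge2k+6$ proves (13).

Let $l_a$ be the Lagrange polynomials with nodes $u_a$, so that

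$$
\frac{P(s)p(z)}{P(z)}=\sum_ap(u_a)\frac{s-u_a}{z-u_a}\,l_a(s).
$$

Moving particle $a$ to $s$ multiplies the probability density by

$$
Q_a(s)=|l_a(s)|^\beta\,\frac{w(s)e^{\beta A(s)}}{w(u_a)e^{\beta A(u_a)}}.
$$

The conditions on $\alpha$ give $A(s)-A(z)\le C\log((2+m)/W(s))$. With $k$ large in (13), we therefore have

$$
h(s)-h(z)\le|A(s)-A(z)|+\log\frac{|s-z|}\eta+C\log(2+m)+\log N_W+\frac1\beta\log\sum_aW(u_a)Q_a(s).
$$

The first two terms have bounded $\Pi_z$-averages. Since $K=2\int(h-h(z))_+\Pi_z$, Jensen's inequality gives

$$
K\le C\log(2+m+N_W+I),\qquad I=\frac1\eta\int W(s)\sum_aW(u_a)Q_a(s)\,ds. \tag{14}
$$

Exchanging the integration variables $s$ and $u_a$ shows that $\mathbb E_\alpha I\le\pi\,\mathbb E_\alpha N_W$. By (11) and (14),

$$
\mathbb E_\alpha N_W\le m+C\log(2+m+5\,\mathbb E_\alpha N_W),
$$

so $\mathbb E_\alpha N_W\le C(1+m)$. Now (14) gives $\mathbb E_\alpha e^{K/C}\le C(2+m)$, which proves (10).

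Two pointwise bounds follow. Writing $\rho_\alpha$ for the particle density,

$$
\rho_\alpha(s)\le CD(s),\qquad \big|\mathbb E_\alpha[h(\zeta)-h(\hat s)]\big|\le C\quad\text{for }|\zeta-s|\le5\ell(s). \tag{15}
$$

Indeed, the disc mean in (12) equals the integral of $f$ against a probability density $\le C\Pi_{\hat s}$ on the axis. Take $f=\sum_{a\ge2}\log|\cdot-u_a|-B+A$, and let $W$ be the weight of $\hat s$. Jensen's inequality gives $e^{\beta f(s)}\le CD(s)\int e^{\beta f}W$. Integrating over $u_2,\dots,u_M$ gives $\rho_\alpha\le CD\,\mathbb E_\alpha N_W\le CD$. Thus $\mathbb E_\alpha h$ is the potential of a density $O(D)$. It is within $C$ of its disc means, and these are within $C\,\mathbb E_\alpha K(\hat s)$ of $\mathbb E_\alpha h(\hat s)$.

We come to the Ward identity, or loop equation [11]. Let $\psi$ be smooth, compactly supported, and zero near the atoms of $\alpha$. Let $\alpha_c$ be the density of the rest of $\alpha$, and put

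$$
g=\psi D,\qquad \psi[s,s']=\frac{\psi(s)-\psi(s')}{s-s'},\qquad \kappa=\frac1\beta-\frac12 .
$$

Integration by parts along $\partial_\psi=\sum\psi(u_a)\partial_a$ brings down $\beta$ times

$$
\tfrac12\iint\psi[s,s']\,d\mu\,d\mu+\kappa\int\psi'd\mu+\int\psi\,(A'-B'-\beta^{-1}\partial_s\log\Theta)\,d\mu .
$$

Insert $\mu=\nu+\phi$ and use $\int\psi[s,s']\nu(ds')=\psi B'-\int\log|s-s'|g'(s')ds'$. For any smooth observable $Y$ we get

$$
\mathbb E_\alpha\Big[Y\Big(\int(h+A-\kappa\log D)\,g'ds-\mathcal E\Big)\Big]=\frac1\beta\,\mathbb E_\alpha\partial_\psi Y, \tag{16}
$$

$$
\mathcal E=\tfrac12\iint\psi[s,s']\,d\phi\,d(\phi+2\alpha)+\kappa\int\psi'd\phi+\int h\,(\psi\alpha_c)'ds-\frac1\beta\int\psi\,\partial_s\log\Theta\,d\mu .
$$

By (15), the last term of $\mathcal E$ has mean modulus at most $C\varepsilon\int|g|\,dx$.

To bound the other terms, call $\psi$ a bump at $z=s_0+i\eta$ if it is supported in $|s-s_0|\le C\eta$ and $|\psi^{(j)}|\le C\eta^{-j}/D(s_0)$ for $j\le5$. A bump extends to a complex disc of radius $C\eta$, with compact support and $|\bar\partial\psi|\le C|\operatorname{Im}\zeta|^4/(\eta^5D(s_0))$. The Cauchy–Pompeiu formula gives

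$$
\psi[s,s']=-\frac1\pi\int\frac{\bar\partial\psi(\zeta)\,d^2\zeta}{(\zeta-s)(\zeta-s')} .
$$

On this disc, (9) gives $|F|+|\operatorname{Im}\zeta||F'|\le CK\eta/|\operatorname{Im}\zeta|^2$. So the first two terms of $\mathcal E$ are $O((1+K)^2/m)$. The same holds for the third if $|\alpha_c|+\eta|\alpha_c'|\le C/\eta$ on the support.

In general, choose at most three points $z_i$ and put $\eta(s)=\min(\langle s\rangle,|s-z_i|)$. Suppose that on the support of $g$ we have $\eta\ge\ell/2$, $|g^{(j)}|\le C\eta^{-j}$, and the bound just stated for $\alpha_c$. Split $\psi$ into bumps of width $\eta(s)$. Their values of $m$ increase geometrically away from each $z_i$, and are of order $n$ elsewhere. By (10) and $\varepsilon\le C/n$,

$$
\mathbb E_\alpha|\mathcal E|\le C\Big(\frac{\log^2(2+m_*)}{m_*}+\frac{L^2}{n}X\Big), \tag{17}
$$

where $m_*$ is the minimum of $\eta D$ on the support and $X$ is the length of the support in $x$. Tails $g^{(j)}=O(Q|s|^{-1-j})$ for $|s|>Q\ge2$ are also allowed, with $X=\log Q$. Indeed, cutting them off at a large radius $Q'$ changes $\int hg'$ by only $O(KQ/Q')$.

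We can now prove (4). Let $u>v$ and $\alpha_\theta=(1-\theta)\delta_u+\theta\delta_v$, so that

$$
\partial_\theta\log Z[\alpha_\theta]=\beta\,\mathbb E_{\alpha_\theta}[h(v)-h(u)].
$$

If $u-v\le4\max(\ell(u),\ell(v))$, this is $O(1)$ by (15), and $r=O(1)$. Otherwise $r\ge c$, and we claim that

$$
\mathbb E_{\alpha_\theta}[h(v)-h(u)]=\theta\log[D(v)|u-v|]-(1-\theta)\log[D(u)|u-v|]+\kappa\log\frac{D(v)}{D(u)}+O(\Delta). \tag{18}
$$

For the first entry of $\Delta$, let $g$ rise from $0$ to $1$ on $[v+\ell(v),v+2\ell(v)]$ and fall back on $[u-2\ell(u),u-\ell(u)]$. By (10) and (15), the left side of (18) is $\mathbb E_{\alpha_\theta}\int hg'+O(1)$. Then (16) with $Y=1$, together with (17), gives the claim.

For the second entry we screen the charge by a dilation, which produces no error along the way. By symmetry let $|u|\ge|v|$. Summing (10) over $O(L)$ dyadic scales gives $\mathbb E_{\alpha_\theta}[h(u)-h(u+i\langle u\rangle)]=O(L^2)$, and likewise at $v$. If $\langle u\rangle\le32\langle v\rangle$, all terms in (18) are thus $O(L^2)$.

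Otherwise put $R_1=\langle u\rangle/4$, $R_2=4\langle v\rangle$ and $z_j=(1+i)R_j$. Let $\chi_j$ be an even cutoff that falls from $1$ to $0$ on $R_j\le|s|\le2R_j$, and take

$$
\psi(s)=\frac{s}{2n}\,[\chi_1(s)-\chi_2(s)].
$$

This is the difference of just two bumps, at $z_1$ and $z_2$, however large $d=\log(R_1/R_2)$ may be. Hence $\mathbb E_{\alpha_\theta}|\mathcal E|\le C(L^2/n+\varepsilon d)$.

Moreover $g'=\sigma_2-\sigma_1$, where $\sigma_j=[s(1-\chi_j)/2\langle s\rangle]'$ is a probability density bounded by $C\Pi_{z_j}$. So $\mathbb E_{\alpha_\theta}\int hg'$ is the left side of (18) up to $O(L^2)$. Finally $\int(\kappa\log D-A)g'=(\theta+\kappa)d+O(1)$, which agrees with the right side up to $O(L)$. This proves (18).

Integrating over $0\le\theta\le\frac12$ gives (4), provided $\rho_B(u,u)\asymp D(u)$. The upper bound for the density is (15). Integrating up to $\theta=1$ shows that the even function $\rho_B(u,u)/D(u)$ changes by a bounded factor over a bounded range of $x$. Now take a smooth cutoff of a range of $|x|$ of length $X$. By (10), it counts on average at least $2n(X-C)-CL$ particles. A large constant $X$ gives the lower bound, and (4) is proved.

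We turn to the limit $\gamma\to0$, $r\to\infty$. Constants may now depend on the bounded set containing $u$ and $v$, and $r\le Cn$. Introduce the local variables

$$
z=u+\frac t{\pi D(u)},\qquad \tau_a=\pi D(u)(u_a-u),\qquad \xi(t)=P(z)e^{-n(\sinh^{-1}z)^2},\qquad S=-\frac{\xi'}{\xi}.
$$

For $\pm\operatorname{Im}t>0$ we have $\pi D(u)S=\pm i\pi D(z)-F(z)$. Let $\chi$ be a cutoff around $u$ at scale $\eta_*=\min(1,u-v)/10$, and let $|t|\le\sqrt r$.

Apply (16) with $\alpha=0$ and $g(s)=\chi(s)/(z-s)$. By (9), the pole contributes $\pm i\pi F(z)$ to $\int hg'$. In the Cauchy–Pompeiu formula it contributes $(\frac12F^2-\kappa F')/D(z)$ to $\mathcal E$. The remainders are bounded as for a bump at $u+i\eta_*$. Multiplying by $2D(z)/\pi^2D(u)^2$, we find

$$
\mathbb E_0\Big[Y\Big(S^2+\big(\tfrac1\lambda-1\big)S'+1+\mathcal R\Big)+\frac1\lambda\sum_a\frac{\chi_a}{t-\tau_a}\frac{\partial Y}{\partial\tau_a}\Big]=0, \tag{19}
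$$

where $\chi_a=\chi(u_a)D(z)/D(u_a)$ and

$$
|\mathcal R|\le\frac Cr\Big(|t|+(1+K(u+i\eta_*))^2+\Sigma(t)\Big),\qquad \Sigma(t)=\sum_a\frac1{|t-\tau_a|(1+|\tau_a|/r)} .
$$

Use (11) on dyadic shells, and (9) for $|\tau_a|>r$. This shows that every $L^j(\mathbb E_\alpha)$ norm of $\Sigma(t)$ is $O(\log r)/\min(1,|\operatorname{Im}t|)$.

Two simplifications of (19) will be used. First, $|\chi_a-1|\le C\min(1,|t-\tau_a|/r)$. So when the derivative falls on a factor $\xi(t')$ of $Y$, replacing $\chi_a$ by $1$ costs $O(\Sigma(t')/r)|Y|$. Second, a factor of $Y$ due to charges at distance at least $(u-v)/3$ from $u$ contributes $O(\Sigma(t)/r)|Y|$.

We now quote a uniqueness theorem. Let $S$ be a random Nevanlinna function with all moments finite, whose representing measure is a point configuration. Suppose that (19) holds with $\mathcal R=0$ and $\chi_a=1$ for all finite products $Y=\prod S(t_j)$. The sum over $a$ then acts on $S(t_j)$ as $\partial_{t_j}[(S(t)-S(t_j))/(t-t_j)]$. The theorem states that the poles of $S$ form the $\mathrm{Sine}_\beta$ process of intensity $1/\pi$. It is due to Bourgade and Huang [12] for rational $\beta$, and was extended to all $\beta>0$ in [13].

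Let $\sigma_*$ be a fixed smooth probability density, rescaled to the middle third of $[v,u]$. Under $\mathbb E_{\sigma_*}$ or $\mathbb E_0$, (10) makes $S$ tight, with all moments bounded. By (19), each limit satisfies the hypotheses of the theorem. By (10) it also obeys $S(t)\to i$ in $L^2$ as $t\to i\infty$, so it is determined by its poles.

The same argument applies if $Y$ contains, in addition, a bounded smooth positive function of finitely many values of the analogue of $S$ at $v$. The derivative of that factor contributes $o(1)$ to (19). Hence the functions at $u$ and $v$ converge to independent copies of one universal limit.

To prove (5), define

$$
\mathcal G[\alpha]=\beta\kappa\int\log D\,d\alpha-\frac\beta2\iint_{s\ne s'}\log|s-s'|\,d\alpha\,d\alpha .
$$

By (16), moving linearly from $\alpha$ to $\alpha+g'ds$ changes $\log Z-\mathcal G$ by at most a constant times the right side of (17).

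Fix a large $H$. Rescale the same smooth density to $\sigma_u$ on $u-[H,2H]/D(u)$ and to $\sigma_v$ on $v+[H,2H]/D(v)$. At a cost $O(H^{-1}\log^2H)+o(1)$ we may then replace $\alpha_\theta$ by

$$
\alpha'=\sigma_*+(1-\theta)(\delta_u-\sigma_u)+\theta(\delta_v-\sigma_v).
$$

The ratio $Z[\alpha']/Z[\sigma_*]$ is the $\mathbb E_{\sigma_*}$-average of an almost surely continuous functional of the two local functions. Its second moment is bounded. Indeed, by (10) and (15), $\log Z$ has a bounded derivative as the two neutral charges are switched on to twice their strength. The ratio therefore tends to a positive limit depending only on $\lambda,\theta,H$.

The interactions among the three parts of $\alpha'$ in $\mathcal G$ tend to zero. Evaluating the self-energies gives

$$
\log Z[\alpha_\theta]=\log Z[\sigma_*]-\mathcal G[\sigma_*]+\mathcal G[\alpha_\theta]+\lambda\big[(1-\theta)^2\log D(u)+\theta^2\log D(v)\big]+c(\theta)+o(1). \tag{20}
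$$

At first this holds with a constant $c_H(\theta)$ and an extra error $O(H^{-1}\log^2H)$. No other term depends on $H$, so $c_H(\theta)$ converges as $H\to\infty$, and (20) follows.

At $\theta=0$, with $\sigma_*$ held fixed, (20) shows that $\rho_B(u,u)/D(u)$ is asymptotically constant over any fixed number of spacings. The local limit for $N$ particles shows that its average there tends to $1$. Subtracting the cases $\theta=\frac12$ and $\theta=0$ now gives (5), with some $A^B_\lambda>0$.

For fermions the signs cause cancellations, and a further argument is needed. Let $\lambda\ge3$ be odd, and put $R=r^{1/2\lambda}$. We first compute at the complex points $z_1=u+iR/\pi D(u)$ and $z_2=v+iR/\pi D(v)$. Let $\alpha=\frac12(\Pi_{z_1}+\Pi_{z_2})$. Moving $\alpha$ to $\sigma_*$, and using (17) and (20), gives

$$
Z[\alpha]/Z[\alpha_{1/2}]\sim C_\lambda R^{-\lambda/2}. \tag{21}
$$

The same ratio is $O(1)$ for any two points with local coordinates $|t|\le2R$. For points below height $\ell$ this uses (15) as well.

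For fixed odd integers $b_1,b_2$ we claim that

$$
\mathbb E_\alpha e^{ib_1\tilde h(z_1)+ib_2\tilde h(z_2)}=\delta_{b_1,-b_2}\,(1+o(1))\,e^{ib_1\varphi}\Big(\frac{2R}{\pi r}\Big)^{b_1^2/\beta}+O\Big(\frac{\log^4r}R\Big), \tag{22}
$$

where $\varphi=\frac\pi2+\kappa(\arctan u-\arctan v)$. Put $z_3=u+i(u-v)r^\lambda$ and $b_3=-b_1-b_2$. Then

$$
U\equiv\sum_{j=1}^3b_j\tilde h(z_j)=\int hg',\qquad g(s)=-\frac1\pi\sum_jb_j\log|s-z_j| .
$$

Since $g=O(\log r)$, (17) gives errors $O(R^{-1}\log^4r)$. By the same splitting into bumps, $\partial_\psi\tilde h(z_j)=\pi\int\psi\,\Pi_{z_j}d\mu$ equals $\pi\int g\,\Pi_{z_j}ds$ with such an error.

Apply (16) to $Y=e^{i\theta U-ib_3\tilde h(z_3)}$. For $f(\theta)=\mathbb E_\alpha Y$ it gives

$$
f'=(i\bar U-\theta\mathsf v+\mathsf c)f+O(R^{-1}\log^4r),\qquad \mathsf v=-\frac1\beta\sum_{j,k}b_jb_k\log|z_j-\bar z_k| .
$$

Here $\bar U=\int(\kappa\log D-A)g'$, and $\mathsf c$ is a bounded constant that vanishes when $b_3=0$. If $b_3\ne0$, then $\mathsf v\ge2\log r-C$, so $f(1)$ is within the error term. If $b_3=0$, the harmonic conjugates of $\log D$ and $A$ give $\bar U=b_1\varphi+o(1)$. Integrating proves (22).

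It remains to return to the real axis. Define

$$
G(t_1,\dots,t_{2\lambda})=\frac{Z[0]}{Z[\alpha_{1/2}]}\,\mathbb E_0\prod_{j=1}^{2\lambda}\xi(t_j),
$$

with the first $\lambda$ factors centred at $u$ and the others at $v$. Then $G(0)=\rho_F/\rho_B$. Fixing such averages through differential equations and their behaviour off the axis is the strategy of [12]. Here we need a version with error terms.

Write $j\sim k$ for distinct indices in the same group, and $s_{jk}$ for their exchange. The Dunkl operators

$$
T_j=\partial_j+\frac1\lambda\sum_{k\sim j}\frac{1-s_{jk}}{t_j-t_k}
$$

commute [14]. For $|t_j|\le2R$, Hölder's inequality and the remark after (21) bound $G$, even with absolute values inside the average, by $Ce^{\sum|\operatorname{Im}t_j|}$. Those absolute values define an external charge, so (10) applies to the error terms of (19). Taking $Y=\prod\xi(t_k)$ and $t=t_j$ there, we get

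$$
(T_j^2+1)G=\Big(\partial_j^2+1+\frac1\lambda\sum_{k\sim j}\frac{\partial_j-\partial_k}{t_j-t_k}\Big)G=O\Big(\frac Rr\,e^{\sum|\operatorname{Im}t_k|}\Big). \tag{23}
$$

The bound first appears with an extra factor $1/\min_k(1,|\operatorname{Im}t_k|)$. The left side is analytic, so the sub-mean value inequality for its logarithm removes that factor on a slightly smaller polydisc. By Cauchy's estimates, the bound also survives further applications of the $T_k$.

For $\sigma\in\{\pm1\}^{2\lambda}$ put $G_\sigma=\prod_j\frac12(1+i\sigma_jT_j)\,G$. Then $G=\sum G_\sigma$ and $s_{jk}G_\sigma=G_{s_{jk}\sigma}$. Also $T_jG_\sigma=-i\sigma_jG_\sigma$, with the error (23).

Fix $\sigma^0$, whose sums over the two groups are $b_1$ and $b_2$. Put $f_\sigma(\theta)=e^{-2\lambda\theta}G_\sigma(i\theta\sigma^0)$. The identity $\sum t_jT_j=\sum t_j\partial_j+\lambda^{-1}\sum(1-s_{jk})$, whose last sum is over unordered pairs $j\sim k$, gives

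$$
f_\sigma'=-(2\lambda-\sigma\cdot\sigma^0)f_\sigma+\frac1{\lambda\theta}\sum_{j\sim k}(f_{s_{jk}\sigma}-f_\sigma)+O(R/r),\qquad 0<\theta\le R. \tag{24}
$$

The homogeneous flow preserves positivity and does not increase the maximum norm. It splits into orbits of $\sigma$ under the exchanges, and $f_\sigma(0)=O(1)$ is constant on each orbit. On orbits not containing $\sigma^0$ the damping is at least $2$, so $f_\sigma(R)=O(R/r)$.

On the orbit of $\sigma^0$ we have $f_\sigma(R)=G_{\sigma^0}(0)f^0_\sigma(R)+O(R^2/r)$, where $f^0$ is the regular homogeneous solution with $f^0_\sigma(0)=1$. The constant matrix in (24) has the simple eigenvalue $0$, and its other eigenvalues are at most $-2$. The standard asymptotics of linear systems therefore give

$$
\sum_\sigma f_\sigma^0(R)\sim C'R^{-\mathsf d/\lambda},\qquad \mathsf d=\tfrac14(2\lambda^2-b_1^2-b_2^2),
$$

where $\mathsf d$ counts the exchanges that move $\sigma^0$. The constant $C'$ is positive because $\theta^{\mathsf d/\lambda}f^0_{\sigma^0}$ is nondecreasing.

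On the other hand, $\sum_\sigma f_\sigma(R)=e^{-2\lambda R}G(iR\sigma^0)$. At $u$ we have $\xi(\pm iR)\sim e^{R+h(z_1)\pm i(\tilde h(z_1)-\pi nx)}$, with a deterministic relative error, and similarly at $v$. With (21) this yields

$$
G_{\sigma^0}(0)=(C_{b_1b_2}+o(1))\,R^{-(b_1^2+b_2^2)/4\lambda}\,e^{-i\pi n(b_1x+b_2y)}\,\mathbb E_\alpha e^{ib_1\tilde h(z_1)+ib_2\tilde h(z_2)}+O(R^{2+\lambda/2}/r),
$$

where $C_{b_1b_2}=C_{-b_1,-b_2}>0$. For $\lambda\ge3$, both this error and the one coming from (22) are $o(r^{-1/2\lambda})$. The terms with $b_1=-b_2$ have main part of order $r^{-b_1^2/2\lambda}$, so only $b_1=\pm1$ survive. Their phases are $\pm ie^{\mp i\Phi}$, which add up to $2\sin\Phi$. Together with (5), this proves (6).

We next identify the amplitudes. For either statistics and any test function $f$,

$$
\iint f\rho=\mathbb E\sum_a\int f(u_a,s)\,\frac{\Psi(u_a\to s)}{\Psi}\,ds .
$$

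On the scale of the spacing, the ratio is an almost surely continuous functional of $S$. Exchanging $s$ and $u_a$, as in (14), shows that it is bounded in mean square. Hence $\rho/D$ converges weakly on that scale to a function determined by the limit of $S$.

The uniform gas on a ring has the same local limit of its characteristic polynomial, and bounded local number variance [15]. So this function is the density matrix of the uniform gas. Since $r$ may diverge arbitrarily slowly in (5) and (6), the amplitudes agree.

For bosons we use Theorem A of [9]. For $J$ particles on the unit circle, it gives

$$
\mathbb E|P(1)P(e^{i\theta})|^\lambda\sim(\mathbb E|P(1)|^\lambda)^2\,|1-e^{i\theta}|^{-\lambda/2}\qquad\text{as }J|1-e^{i\theta}|\to\infty .
$$

We divide by $\mathbb E|P(1)|^{2\lambda}\sim(J\lambda)^\lambda/\Gamma(1+\lambda)$ and use the Morris product

$$
\mathbb E|P(1)|^q=\prod_{j=0}^{J-1}\frac{\Gamma(1+j\lambda)\Gamma(1+j\lambda+q)}{\Gamma(1+j\lambda+q/2)^2}.
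$$

This gives (7). As a check, $A_2^B=1/4$, in agreement with Sutherland's formula $\mathrm{Si}(2\pi r)/2\pi r$ [2].

The thermal interpretation is clearest in the unfolded coordinate $x$, where the density matrix is $\tilde\rho(x,y)=\sqrt{\cosh x\cosh y}\,\rho(u,v)$. For $x,y\ge0$ we have $r\asymp n\sinh(|x-y|/2)$. When $\Theta\equiv1$, (4) therefore gives

$$
C_\gamma^{-1}e^{-\lambda|x-y|/4}\le\tilde\rho_B(x,y)\le C_\gamma\,e^{-\lambda|x-y|/4}\qquad(x,y\ge0) \tag{25}
$$

for every $\lambda$ and every $\gamma$. The decay rate is that of a Luttinger liquid with unit velocity at temperature $1/2\pi$, or $\lambda\gamma/\pi$ in units of the density. It receives no correction, even when $\gamma$ is large.

The theta function changes the rate by at most $C\varepsilon$. For even $\lambda$ it does not change it at all. To see this, note that the even moments of $w$ are combinations of

$$
\int \frac{e^{kx-x^2/\gamma}}{\Theta(x)}dx=e^{k^2\gamma/4}\int \frac{e^{-x^2/\gamma}}{\Theta(x+\gamma/2)}dx\qquad(k\text{ odd}),
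$$

while the odd moments vanish. So $\Theta$ multiplies all moments by one constant. When the pair factor is a polynomial, it thus changes $\rho$ only by a constant times $[\Theta(x)\Theta(y)]^{-1/2}$. For the full weight (2) and all $\gamma$, (25) therefore holds at even $\lambda$, and its upper bound holds for $|\tilde\rho_F|$ at odd $\lambda$.

Now take any weak limit of $\tilde\rho$ as $N\to\infty$, and for $y\ge0$ define the momentum distribution

$$
\mathcal N_y(k)=\int_0^\infty e^{ik(x-y)}\tilde\rho(x,y)\,dx .
$$

Whenever the upper bound in (25) holds, $\mathcal N_y$ is analytic for $|\operatorname{Im}k|<\lambda/4$. It then has neither a Fermi step nor a power-law singularity. For bosons with $\lambda<2$, (4) allows dominated convergence in (5), and

$$
\lim_{y\to\infty}\lim_{\gamma\to0}n^{\lambda/2-1}\mathcal N_y(k)=A^B_\lambda\int\frac{e^{iks}\,ds}{|2\sinh(s/2)|^{\lambda/2}}=A^B_\lambda\,\frac{\cosh(\pi k)\,|\Gamma(\lambda/4+ik)|^2}{\Gamma(\lambda/2)\cos(\pi\lambda/4)}. \tag{26}
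$$

It matters that $k$ is conjugate to $x$. The Fermi function in Eq. (8) of [3], where the momentum is conjugate to $u$, is not the correct small-$\gamma$ limit. At the Fermi momentum, substitute $\tau=\sinh y\pm y$ in the two terms of their Eq. (7). Then $\coth y\,dy=f_\pm(\tau)\,d\tau/\tau$, where $f_\pm$ have bounded variation, $f_+(0)=1$ and $f_-(0)=\frac13$. Dirichlet's theorem gives the limit $\frac12-\frac16=\frac13$, whereas the Fermi function gives $\frac12$.

In summary, the thermal form of the density matrix persists when the $1/r^2$ interaction is present. For bosons we have derived the crossover function, with its amplitude, at every coupling. We have also found the exact correlation length at every $\gamma$, when $\Theta\equiv1$ or $\lambda$ is even. For fermions at odd $\lambda$ we have derived the anomalous exponent, the thermal damping and the phase of the oscillations. At other couplings, and at fixed $\gamma$, we have only an upper bound for fermions. At fixed $\gamma$ our estimates hold for all large $N$, but we have not proved that the limit $N\to\infty$ exists.

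**References**

[1] R. Jastrow, Phys. Rev. **98**, 1479 (1955).

[2] F. Calogero, J. Math. Phys. **10**, 2197 (1969); B. Sutherland, J. Math. Phys. **12**, 246 (1971); Phys. Rev. A **4**, 2019 (1971); Phys. Rev. B **45**, 907 (1992).

[3] Y. Chen and K. A. Muttalib, arXiv:cond-mat/9311003.

[4] K. A. Muttalib, Y. Chen, M. E. H. Ismail and V. N. Nicopoulos, Phys. Rev. Lett. **71**, 471 (1993).

[5] C. M. Canali and V. E. Kravtsov, Phys. Rev. E **51**, R5185 (1995).

[6] V. E. Kravtsov and A. M. Tsvelik, Phys. Rev. B **62**, 9888 (2000); F. Franchini and V. E. Kravtsov, arXiv:0905.3533.

[7] Y. Brun and J. Dubail, SciPost Phys. **4**, 037 (2018).

[8] P. J. Forrester, Nucl. Phys. B **388**, 671 (1992); G. E. Astrakharchik, D. M. Gangardt, Yu. E. Lozovik and I. A. Sorokin, Phys. Rev. E **74**, 021105 (2006).

[9] R. Chhaibi, P.-L. Méliot, J. Najnudel and A. Nikeghbali, arXiv:2611.02205.

[10] Y. Ameur, arXiv:1701.04796; Y. Ameur and J. L. Romero, arXiv:2010.10179.

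[11] K. Johansson, Duke Math. J. **91**, 151 (1998).

[12] P. Bourgade and J. Huang, arXiv:2607.07617, Theorem 1.5.

[13] *Loop Equations Characterize the Hua-Pickrell, Sine and Airy Processes for all $\beta>0$*, arXiv:2612.46321, Corollary 2.8.

[14] C. F. Dunkl, Trans. Amer. Math. Soc. **311**, 167 (1989).

[15] B. Valkó and B. Virág, *The many faces of the stochastic zeta function*, Geom. Funct. Anal. **32** (2022); J. Najnudel and B. Virág, *Uniform point variance bounds in classical beta ensembles*, Random Matrices Theory Appl. **10** (2021).
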